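\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^3}

\title{A Lyapunov Function for Bramson's Reflecting Brownian Motion with Divergent Fluid Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semimartingale reflecting Brownian motion (SRBM) in the orthant is positive recurrent whenever all of its fluid paths tend to the origin. Bramson showed that the converse fails, by means of a family of SRBMs in dimension six. His proof follows the process through a series of stopping times. It also depends on the theorem of Ratzkin and Treibergs that four Brownian predators catch a Brownian prey in finite expected time, whose proof involves numerical work with hypergeometric functions.

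Here, we give a short proof of Bramson's theorem, for his entire family, by applying It\^o's formula to a single Lyapunov function. The pursuit theorem is not assumed. We prove the eigenvalue bound behind it in about a page, by reducing it to the inequality $\alpha<2\sin\alpha$ for $\alpha=\arccos(-1/4)$.
\end{abstract}

\section{Introduction}

The subject of this article is the stability of semimartingale reflecting Brownian motions (SRBMs), which are diffusions in the orthant $S=\RR^d_+$ that serve as heavy traffic models for queueing networks. An SRBM with drift $\theta$, covariance matrix $\Sigma$ and reflection matrix $R$ is a continuous $S$-valued process of the form
\begin{equation}\label{srbm}
Z(t)=Z(0)+B(t)+\theta t+RY(t),\qquad t\ge0.
\end{equation}
Here, $B(\cdot)$ is a driftless Brownian motion with covariance $\Sigma$ and $B(0)=0$, relative to a filtration $\mathcal F(\cdot)$ to which $Z(\cdot)$ and $Y(\cdot)$ are adapted. Each $Y_k(\cdot)$ is continuous and nondecreasing, starts at $0$, and grows only while $Z(\cdot)$ is on the face $S_k=\{z\in S:z_k=0\}$. Taylor and Williams \cite{TW} showed that, for nonsingular $\Sigma$ and completely-$S$ matrices $R$, the process exists from each starting point, is unique in law and is strong Markov. Matrices with positive entries, which are the only ones we need, are completely-$S$.

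One calls $Z(\cdot)$ \emph{positive recurrent} if, from each initial state, the hitting time of each open neighborhood of the origin has finite mean. A \emph{fluid path} is a pair $(y,z)$ that meets the above conditions on $(Y,Z)$ with $B(\cdot)$ replaced by $0$. It is \emph{linear} if $y(t)$ and $z(t)$ are proportional to $t$, and \emph{divergent} if $|z(t)|\to\infty$. The basic link between the two notions is the following result from \cite{DW}, which we quote only as background.

\begin{thm}[Dupuis--Williams]
If $z(t)\to0$ as $t\to\infty$ for all fluid paths $(y,z)$, then the SRBM is positive recurrent.
\end{thm}

The converse holds for $d=3$, by the work of El Kharroubi et al.\ \cite{EK} and Bramson et al.\ \cite{BDH}. Bramson \cite{Br} disproved it for $d=6$; see also the survey \cite{Br2}. In his examples,
\begin{equation}\label{data}
\theta=-\one,\qquad\Sigma=I,\qquad
R=\one\one^T+
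\begin{bmatrix}
0&\delta_2&\delta_2&\delta_2&\delta_2&-\delta_4\\
0&0&-\delta_3&-\delta_3&-\delta_3&-\delta_3\\
0&-\delta_3&0&-\delta_3&-\delta_3&-\delta_3\\
0&-\delta_3&-\delta_3&0&-\delta_3&-\delta_3\\
0&-\delta_3&-\delta_3&-\delta_3&0&-\delta_3\\
\delta_1&-\delta_3&-\delta_3&-\delta_3&-\delta_3&0
\end{bmatrix},
\end{equation}
where $\one$ denotes a column vector of ones and the $\delta_i$ are positive numbers with
\begin{equation}\label{deltas}
\delta_2+\delta_3\le\tfrac16\delta_4,\qquad\delta_1\le\delta_3\le\tfrac1{10},\qquad\delta_4<1.
\end{equation}
Our purpose is to give a new proof of his theorem.

\begin{thm}[Bramson]\label{main}
Every SRBM with data satisfying \eqref{data} and \eqref{deltas} is positive recurrent and has a divergent linear fluid path.
\end{thm}

The second assertion is immediate. Writing $e_k$ for the unit vectors, one has $\theta+Re_1=\delta_1e_6$, and so $y(t)=te_1$, $z(t)=\delta_1te_6$ is such a path. The issue is positive recurrence.

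The proof in \cite{Br} splits the evolution of $Z(\cdot)$ into stages and controls moments and exceptional events at the end of each stage. It also imports the pursuit theorem of Ratzkin and Treibergs \cite{RT}. The proof given here replaces the stages by pointwise inequalities for one function, and it includes a proof of what is needed about pursuit. Beyond the existence and strong Markov property of $Z(\cdot)$, we use only textbook facts: It\^o's formula, the Cameron--Martin formula, spherical harmonics, and the simplicity, positivity and interior smoothness of principal Dirichlet eigenfunctions.

\subsection*{Sketch of positive recurrence}

The underlying mechanism is the one described in \cite{Br}. Reflection on $S_2,\ldots,S_6$ moves the process toward the origin, on balance, whereas reflection on $S_1$ builds up the sixth coordinate. A fluid path can remain on $S_1$ forever. The SRBM cannot, since the differences $Z_k-Z_1$, $k=2,\ldots,5$, fluctuate like the distances from four predators to a prey, and one of them reaches $0$ in finite expected time. Reflection on $S_2,\ldots,S_5$ then drives $Z_1$ upward.

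We encode this mechanism in a function
\[
V=U+3\beta G_M+\epsilon(F_M+H).
\]
The term $U$ is almost linear. It has the right sign on all faces, and has negative drift except near $S_1$. The term $G_M$, which is modeled on the expected capture time, supplies the missing drift on $\{z_1\le M\}$. It has two defects: its drift may be positive when $z_1>M$, and it may increase under reflection on $S_6$. The first is repaired by $F_M$ and the second by $H$. The functions $U$, $F_M$ and $H$ are given by elementary formulas. Verifying positive recurrence through interior and boundary inequalities of this type is standard, and is the method of \cite{DW}.

The article is arranged as follows. Section 2 contains the form of Foster's criterion that we need. In Section 3, we prove the eigenvalue bound for the pursuit model and construct the function behind $G_M$. In Section 4, we define $V$, list the properties of its terms in three propositions, and deduce Theorem \ref{main}. The propositions are verified by differentiation in Section 5.

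\section{Basic estimates and Foster's criterion}

From now on, \eqref{data} and \eqref{deltas} are assumed. We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, $x_\pm$ for positive and negative parts, and
\[
\bar z=\tfrac14(z_2+z_3+z_4+z_5)
\]
for vectors in either $\RR^5$ or $\RR^6$. Set
\begin{equation}\label{const}
a=\delta_2+\delta_3,\quad b=\delta_4-\delta_3,\quad\gamma=\tfrac1{10}\delta_1,
\qquad\text{so that}\qquad b\ge5a,\quad a\ge\delta_3\ge10\gamma.
\end{equation}
All entries of $R$ lie in $(0,2)$, and $R_{k,k}=1$. Let $D_0=\sum_{i=1}^6\partial_i$, let $\A=\frac12\Delta-D_0$, and let $D_k$ denote differentiation along the $k$th column of $R$. By \eqref{data},
\begin{equation}\label{D}
\begin{aligned}
D_1&=D_0+\delta_1\partial_6,\\
D_k&=(1-\delta_3)D_0+\delta_3\partial_k+a\partial_1,\qquad k=2,\ldots,5,\\
D_6&=(1-\delta_3)D_0+\delta_3\partial_6-b\partial_1.
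\end{aligned}
\end{equation}

The following lemma will take us from compact sets to neighborhoods of the origin.

\begin{lem}\label{basic}
Let $K\subset S$ be compact and let $N$ be a neighborhood of the origin. Then $\sup_{z\in K}E_z[|Z(1)|^n]<\infty$ for each $n\ge1$, and $\inf_{z\in K}P_z(Z(1)\in N)>0$.
\end{lem}

\begin{proof}
Set $X(t)=z+B(t)-t\one$. As in \cite{Br}, consider the first time $t$ at which $Y_k(t)=Y_k(1)$. If $Y_k(1)>0$, then $0=Z_k(t)\ge X_k(t)+Y_k(1)$. Hence $Y_k(1)\le\max_{t\le1}X_k(t)_-$ in all cases, and
\[
|Z(1)|_\infty\le|X(1)|_\infty+12\max_k\max_{t\le1}X_k(t)_-.
\]
This gives the moment bounds. It also shows that $|Z(1)|_\infty\le13r$ on the event that $|X(t)-(1-t)z|_\infty\le r$ for all $t\le1$. By the Cameron--Martin formula and the symmetry of $B(\cdot)$, this event has probability at least $e^{-|\one-z|^2/2}P(\max_{t\le1}|B(t)|_\infty\le r)$. Now choose $r>0$ small.
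\end{proof}

\begin{prop}\label{foster}
Let $V$ be $C^2$ on a neighborhood of $S$, and be bounded below and of polynomial growth on $S$. Suppose that, for some $c>0$ and some nonempty compact $K\subset S$,
\[
\A V\le-c\quad\text{on }S\setminus K,\qquad D_kV\le0\quad\text{on }S_k\setminus K,\quad k=1,\ldots,6.
\]
Then $Z(\cdot)$ is positive recurrent.
\end{prop}

\begin{proof}
Let $\sigma_0$ be the hitting time of $K$. By It\^o's formula,
\[
dV(Z)=\nabla V(Z)\cdot dB+\A V(Z)\,dt+\sum_{k=1}^6D_kV(Z)\,dY_k.
\]
So, $V(Z(t\wedge\sigma_0))+c(t\wedge\sigma_0)$ is a local supermartingale that is bounded below, and
\begin{equation}\label{hit}
E_z[\sigma_0]\le\big(V(z)-\inf_SV\big)/c\qquad\text{for all }z\in S.
\end{equation}

Fix a neighborhood $N$ of the origin, and let $\sigma_{n+1}$ be the first time $t\ge\sigma_n+1$ with $Z(t)\in K$. By \eqref{hit}, Lemma \ref{basic} and the strong Markov property, there are $C<\infty$ and $q>0$ such that, for all $n$,
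\[
E_z[\sigma_{n+1}-\sigma_n\mid\mathcal F(\sigma_n)]\le C,\qquad
P_z(Z(\sigma_n+1)\in N\mid\mathcal F(\sigma_n))\ge q.
\]
Let $J$ be the first $n\ge0$ with $Z(\sigma_n+1)\in N$. The event $\{J\ge n\}$ belongs to $\mathcal F(\sigma_n)$ and has probability at most $(1-q)^n$. The set $N$ is hit by time $\sigma_{J+1}$, and therefore in expected time at most $E_z[\sigma_0]+C/q$.
\end{proof}

\section{The Brownian pursuit model}

Consider five independent Brownian particles on the line, with the first (the prey) starting to the left of the others (the predators). Capture occurs when the vector of positions exits the cone
\[
\Gamma=\{x\in\RR^5:x_k\ge x_1\text{ for }k=2,\ldots,5\}.
\]
Let $\Sph$ be the unit sphere of the hyperplane $W=\{x\in\RR^5:\sum_ix_i=0\}$, and let $\Omega$ be the intersection of $\Sph$ with the interior of $\Gamma$. This is a regular spherical tetrahedron, whose five images under permutations of the coordinates tile $\Sph$. We write $\lambda(\cdot)$ for the principal Dirichlet eigenvalue of $-\Delta_{\Sph}$.

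The pursuit problem is due to Bramson and Griffeath \cite{BG}. By the results of DeBlassie \cite{DeB}, the expected capture time is finite exactly when $\lambda(\Omega)>8$. Li and Shao \cite{LS} settled the corresponding problem for five or more predators. Ratzkin and Treibergs \cite{RT} obtained $\lambda(\Omega)>8.0008$ by enclosing $\Omega$ in a domain built from hypergeometric functions. There is little room to spare: the recent computation of Biroli \cite{Bi} corresponds to $\lambda(\Omega)\approx8.39$.

\subsection*{The eigenvalue bound}

Our argument uses the tiling instead of a comparison domain. The device of testing with Dirichlet eigenfunctions together with one explicit solution of the eigenvalue equation is borrowed from the work of Friedlander \cite{Fr} and Filonov \cite{Fi} on Dirichlet and Neumann eigenvalues. It can also be regarded as Weinstein's method of intermediate problems \cite{WS}, with a single constraint.

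\begin{prop}[Ratzkin--Treibergs]\label{eigen}
One has $\lambda(\Omega)>8$.
\end{prop}

\begin{proof}
Call a function on $\Sph$ \emph{symmetric} if it is invariant under all permutations of the five coordinates. For $u,v\in H^1(\Sph)$, set
\[
Q(u,v)=\int_{\Sph}(\nabla u\cdot\nabla v-8uv).
\]
Spherical harmonics of degree $n$ have eigenvalue $n(n+2)$. None of degree $1$ or $2$ is symmetric, since the symmetric polynomials on $W$ of degree at most $2$ are spanned by $1$ and $|x|^2$. Consequently,
\begin{equation}\label{gap}
Q(u,u)\ge0\qquad\text{if $u$ is symmetric and has mean }0.
\end{equation}

Let $\varphi>0$ be the principal eigenfunction of $\Omega$. By simplicity, it is invariant under permutations of $x_2,\ldots,x_5$, and so it extends to a symmetric function in $H^1(\Sph)$. We compare it with the symmetric Lipschitz function
\[
\psi(x)=5\big(\min_ix_i\big)^2-1.
\]
On $\Omega$, $\psi$ agrees with $5x_1^2-|x|^2$. This quadratic is harmonic on $W$, because the gradient of $x_1$ in $W$ has squared length $4/5$. Hence $\Delta_{\Sph}\psi=-8\psi$ in $\Omega$ and, since $\varphi\in H^1_0(\Omega)$, $Q(\varphi,\psi)=0$. We claim that
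\begin{equation}\label{neg}
Q(\psi,\psi)<0.
\end{equation}
Granting this, $\psi$ has nonzero mean by \eqref{gap}, and so $\varphi-c\psi$ has mean $0$ for some $c\ne0$. By \eqref{gap} again,
\[
0\le Q(\varphi,\varphi)+c^2Q(\psi,\psi)<Q(\varphi,\varphi)=(\lambda(\Omega)-8)\int_{\Sph}\varphi^2,
\]
which gives the proposition.

To show \eqref{neg}, we apply the divergence theorem twice. The four faces of $\Omega$ are permuted copies of $\Phi=\{x\in\Sph:x_1=x_2\le x_3,x_4,x_5\}$. On $\Phi$, the outer normal is $(e_1-e_2)/\sqrt2$, and the normal derivative of $\psi$ from within $\Omega$ is $5\sqrt2\,x_1$. Summing over the five tiles and their faces,
\begin{equation}\label{face}
Q(\psi,\psi)=100\sqrt2\int_\Phi(5x_1^3-x_1).
\end{equation}

The triangle $\Phi$ lies in the unit $2$-sphere of $W\cap\{x_1=x_2\}$. In this subspace, $x_1$ has gradient $(3,3,-2,-2,-2)/10$. The Laplacian $\Delta'$ and gradient $\nabla'$ of the $2$-sphere therefore satisfy $\Delta'x_1=-2x_1$ and $|\nabla'x_1|^2=\frac3{10}-x_1^2$, from which
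\[
\Delta'(3x_1-10x_1^3)=24(5x_1^3-x_1).
\]
The three sides of $\Phi$ are permuted copies of the arc $\Lambda=\Phi\cap\{x_3=x_1\}$, along which the outer normal of $\Phi$ is $(1,1,-2,0,0)/\sqrt6$. Hence,
\begin{equation}\label{edge}
\int_\Phi(5x_1^3-x_1)=\frac{3}{8\sqrt6}\int_\Lambda(1-10x_1^2).
\end{equation}

The endpoints of $\Lambda$ are $(-1,-1,-1,4,-1)/\sqrt{20}$ and $(-1,-1,-1,-1,4)/\sqrt{20}$. So, its length is $\alpha=\arccos(-1/4)$ and its midpoint is $(-2,-2,-2,3,3)/\sqrt{30}$. At arc length $s$ from the midpoint, $10x_1^2=\frac43\cos^2s$. Thus,
\[
\int_\Lambda(1-10x_1^2)=\int_{-\alpha/2}^{\alpha/2}\big(\tfrac13-\tfrac23\cos2s\big)\,ds=\tfrac13(\alpha-2\sin\alpha).
\]
This is negative, since
\[
\alpha=\frac\pi2+\arctan\frac1{\sqrt{15}}<\frac\pi2+\frac1{\sqrt{15}}<1.84<\frac{\sqrt{15}}2=2\sin\alpha.
\]
Together with \eqref{face} and \eqref{edge}, this implies \eqref{neg}.
\end{proof}

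\subsection*{Application of Proposition \ref{eigen}}

We next construct a smooth substitute for the expected capture time. It must have a Laplacian that is bounded above everywhere, and it must be monotone in the positions of the predators. We obtain the first property by enlarging $\Omega$, and the second by taking an infimum of translates.

\begin{prop}\label{Gprop}
There exist a smooth function $G:\RR^5\to[0,\infty)$ and a constant $C_1>0$ such that
\begin{enumerate}
\item[(a)] $\Delta G\le-1$ on $\Gamma$, and $\Delta G\le C_1$ on $\RR^5$;
\item[(b)] $\sum_{i=1}^5\partial_iG=0$, and $\partial_kG\ge0$ for $k=2,\ldots,5$;
\item[(c)] $G(x)=0$ when $x_1\ge\bar x+1$;
\item[(d)] $G(x)+|\nabla G(x)|\le C_1(1+|x|)^2$ for all $x$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\eta>0$, set $\Omega_\eta=\{x\in\Sph:x_k>(1+\eta)x_1\text{ for }k=2,\ldots,5\}$. Since the coordinates sum to $0$, one has $\overline\Omega\subset\Omega_\eta\subset\{x_1<0\}$, and $x_1<0$ is equivalent to $x_1<\bar x$ on $W$. The map $x\mapsto x-\frac\eta5x_1(-4,1,1,1,1)$, followed by normalization, is a diffeomorphism of $\Sph$ taking $\Omega_\eta$ onto $\Omega$. It tends to the identity in $C^1$ as $\eta\to0$, and so changes Rayleigh quotients by a factor tending uniformly to $1$. By Proposition \ref{eigen}, we can therefore fix $\eta$ with $\lambda(\Omega_\eta)>8$.

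Let $\varphi_\eta>0$ be the principal eigenfunction of $\Omega_\eta$, scaled so that $(\lambda(\Omega_\eta)-8)\varphi_\eta\ge1$ on $\overline\Omega$. Let $\chi\ge0$ be smooth, with compact support in $\Omega_\eta$, and equal to $1$ near $\overline\Omega$. Define $h$ on $\RR^5$ by
\[
h(r\omega+c\one)=r^2\chi(\omega)\varphi_\eta(\omega),\qquad r\ge0,\ \omega\in\Sph,\ c\in\RR.
\]
Then $h\ge0$, $h(x)=0$ when $x_1\ge\bar x$, and $\nabla h$ is Lipschitz. Off the line $\RR\one$, $\Delta h=(\Delta_{\Sph}+8)(\chi\varphi_\eta)$, which is at most some $C_1$ everywhere and at most $-1$ in $\Gamma$. Writing $m_r$ for the average over a ball of radius $r$, it follows that
\begin{equation}\label{mean}
\frac{14}{r^2}\big(m_rh(x)-h(x)\big)\le
\begin{cases}
C_1&\text{always},\\
-1&\text{if the ball about $x$ lies in }\Gamma.
\end{cases}
\end{equation}

Now set
\[
g(x)=\inf_{v\in\Gamma}h(x+v).
\]
This function is upper semicontinuous, with $0\le g\le h$. Since $\Gamma+\Gamma\subseteq\Gamma$, $g$ is nondecreasing in every direction belonging to $\Gamma$, and these include $e_2,\ldots,e_5$ and $\pm\one$. Also, $g$ satisfies \eqref{mean}. Indeed, $m_rg(x)\le m_rh(x+v)$ for each $v\in\Gamma$, and translation by $v$ takes balls in $\Gamma$ to balls in $\Gamma$; one applies \eqref{mean} at $x+v$ and takes the infimum over $v$.

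Finally, let $\rho$ be a smooth probability density with compact support in the interior of $\Gamma\cap\{y:\bar y-y_1\le1\}$, and set $G(x)=\int g(x+y)\rho(y)\,dy$. Then $G$ satisfies the first bound in \eqref{mean}, and satisfies the second for all $x\in\Gamma$ and small $r$. Letting $r\to0$ gives (a). Part (b) follows from the monotonicity of $g$. Parts (c) and (d) follow from $0\le g\le h$, after increasing $C_1$.
\end{proof}

\section{Main steps of the proof of Theorem \ref{main}}

In this section, we define the terms of $V$ and state their properties, leaving the calculations for Section 5. All functions are regarded as functions of $z\in S$. Recall $a$, $b$ and $\gamma$ from \eqref{const}.

The first term is
\begin{equation}\label{U}
U(z)=\gamma z_1+(z_1-\bar z)+\frac{4a}{\delta_3}(z_6-\bar z)+\beta e^{-z_1},
\qquad\text{where }\beta=\gamma+\frac{4a\delta_1}{\delta_3}.
\end{equation}

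\begin{prop}\label{Uprop}
One has $\A U=-\gamma+\frac32\beta e^{-z_1}$, and $D_kU\le0$ on $S_k$ for $k=1,\ldots,6$.
\end{prop}

The next two terms depend on a parameter $M>0$. Setting
\[
p=\bar z-z_1+M+1,\qquad w=\gamma z_1,
\]
and taking $G$ from Proposition \ref{Gprop}, we define
\begin{equation}\label{GF}
G_M(z)=G(z_1-M,z_2,\ldots,z_5),\qquad F_M(z)=\frac{(p+w)_+^3}{p+3w},
\end{equation}
with $F_M=0$ when $p+w\le0$. The point of the next proposition is that, where the drift of $G_M$ may be positive, it is bounded independently of $M$, whereas $F_M$ has a negative drift of order at least $M$ there.

\begin{prop}\label{GFprop}
The functions $G_M$ and $F_M$ are $C^2$ on a neighborhood of $S$ and have at most quadratic growth on $S$, with $G_M\ge0$ and $F_M\ge(\bar z-z_1)_+^2$. For a constant $C_2>0$ not depending on $M$,
\begin{align}
&\A G_M\le-\tfrac12\quad\text{if }z_1\le M,\qquad\A G_M\le C_1\,1_{\{p\ge0\}}\quad\text{on }S,\label{AG}\\
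&\A F_M\le C_2-\tfrac23\gamma^2z_1\,1_{\{p\ge0\}}\quad\text{on }S.\label{AF}
\end{align}
For $k=1,\ldots,5$, both $D_kG_M\le0$ and $D_kF_M\le0$ on $S_k$. For a constant $C(M)$,
\begin{equation}\label{six}
|D_6G_M|+|D_6F_M|\le C(M)(1+\bar z)^2\,1_{\{z_1\le2(\bar z+M+1)\}}\qquad\text{on }S_6.
\end{equation}
\end{prop}

The last term is chosen to outweigh \eqref{six}. It is
\begin{equation}\label{H}
H(z)=\sum_{k=2}^5(u_k)_+^4,\qquad\text{where }u_k=(5+\gamma)z_k-\sum_{j=2}^6z_j.
\end{equation}

\begin{prop}\label{Hprop}
On $S$, one has $H\ge(\bar z-z_6)_+^4$ and $\A H\le C_3$, for a constant $C_3>0$. Moreover, $D_kH\le0$ on $S_k$ for $k=1,\ldots,5$, and $D_6H\le-\delta_3\bar z^3$ on $S_6$.
\end{prop}

\subsection*{Demonstration of Theorem \ref{main}}

Set $\epsilon=\gamma/(4C_2+4C_3)$, and then choose $M$ large enough so that
\begin{equation}\label{M}
\tfrac32\beta e^{-M}\le\tfrac14\gamma\qquad\text{and}\qquad\tfrac23\epsilon\gamma^2M\ge3\beta C_1.
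\end{equation}
We check the hypotheses of Proposition \ref{foster} for
\[
V=U+3\beta G_M+\epsilon(F_M+H).
\]
This function is $C^2$ and of polynomial growth. It is bounded below on $S$, since
\[
V\ge\Big[\epsilon(\bar z-z_1)_+^2-(\bar z-z_1)_+\Big]+\Big[\epsilon(\bar z-z_6)_+^4-\frac{4a}{\delta_3}(\bar z-z_6)_+\Big].
\]

By Propositions \ref{Uprop}--\ref{Hprop}, when $z_1\le M$,
\[
\A V\le-\gamma+\tfrac32\beta-\tfrac32\beta+\tfrac14\gamma=-\tfrac34\gamma.
\]
When $z_1>M$, they imply, together with \eqref{M}, that
\[
\A V\le-\gamma+\tfrac32\beta e^{-M}+\tfrac14\gamma+\big(3\beta C_1-\tfrac23\epsilon\gamma^2M\big)1_{\{p\ge0\}}\le-\tfrac12\gamma.
\]

For $k=1,\ldots,5$, each term of $V$ has $D_k$-derivative at most $0$ on $S_k$. On $S_6$,
\[
D_6V\le(3\beta+\epsilon)C(M)(1+\bar z)^2\,1_{\{z_1\le2(\bar z+M+1)\}}-\epsilon\delta_3\bar z^3.
\]
For the right side to be positive, $\bar z$ must be bounded, and then $z_1$ must be bounded as well. So, $D_6V\le0$ on $S_6$ outside of a compact set. Proposition \ref{foster} now shows that $Z(\cdot)$ is positive recurrent. The divergent linear fluid path was exhibited in Section 1. \qed

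\section{Demonstration of Propositions \ref{Uprop}, \ref{GFprop} and \ref{Hprop}}

All three proofs consist of applying \eqref{D} and \eqref{const}. Throughout the section, $k$ denotes an index in $\{2,\ldots,5\}$. We will use the following values, which are read off from \eqref{D}:
\begin{equation}\label{table}
\begin{array}{c|cccc}
&D_0&D_1&D_k&D_6\\\hline
z_1&1&1&1+\delta_2&1-\delta_4\\
z_1-\bar z&0&0&a-\delta_3/4&-b\\
z_6-\bar z&0&\delta_1&-\delta_3/4&\delta_3
\end{array}
\end{equation}

\begin{proof}[Proof of Proposition \ref{Uprop}]
The formula for $\A U$ follows from the first column of \eqref{table}. By the second column, $D_1U=\beta-\beta e^{-z_1}$, which vanishes on $S_1$. The exponential term contributes negatively to the other derivatives, and so
\[
D_kU\le2\gamma+(a-\tfrac14\delta_3)-a<0,\qquad D_6U\le\gamma-b+4a<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{GFprop}]
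We begin with $G_M$, using the four parts of Proposition \ref{Gprop}. By (b), $D_0G_M=0$, and so $\A G_M=\frac12\Delta G_M$. When $z_1\le M$, the argument of $G$ in \eqref{GF} lies in $\Gamma$. When $p<0$, $G_M$ vanishes near $z$ by (c). Hence, \eqref{AG} follows from (a). By \eqref{D} and (b), $D_1G_M=0$ and
\[
D_kG_M=\delta_3\,\partial_kG_M-a\sum_{j=2}^5\partial_jG_M\le0.
\]

We next write $F_M=f(p,w)$. On $S$, $w\ge0$ and $(p,w)\ne(0,0)$, since $p>0$ when $z_1=0$. At such a point, $p+w\ge0$ implies $p+3w>0$, and so $f$ is $C^2$ nearby. Since $f$ is homogeneous of degree $2$, its second derivatives are bounded on $\{w\ge0\}\setminus\{(0,0)\}$. Hence $\frac12\Delta F_M\le C_2$, with $C_2$ not depending on $M$. Let $\kappa=(p+w)/(p+3w)$ when $p+w>0$, and $\kappa=0$ otherwise. Differentiation gives
\[
f_w=6w\kappa^2,\qquad f_p=(2p+8w)\kappa^2,\qquad\text{and so}\qquad0\le f_w\le f_p.
\]
In particular, $f(p,w)\ge f(p,0)=p_+^2\ge(\bar z-z_1)_+^2$.

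By \eqref{table}, $D_0F_M=D_1F_M=\gamma f_w=6\gamma^2z_1\kappa^2$. This vanishes on $S_1$ and is nonnegative on $S$. It is at least $\frac23\gamma^2z_1$ when $p\ge0$, because $\kappa\ge\frac13$ there. We thus obtain \eqref{AF}. Also by \eqref{table},
\[
D_kF_M=(\tfrac14\delta_3-a)f_p+\gamma(1+\delta_2)f_w\le(2\gamma-\tfrac34\delta_3)f_p\le0.
\]

Finally, both functions and their gradients are bounded on $S$ by a multiple of $(1+|z|)^2$, by (d) and the homogeneity of $f$. If $z_1>2(\bar z+M+1)$, then $p\le p+w<0$, and both functions vanish near $z$. At the remaining points of $S_6$, $|z|$ is at most a multiple of $1+\bar z$. This gives \eqref{six}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Hprop}]
Averaging over $k$ shows that $\max_ku_k\ge\bar z-z_6$, which gives the lower bound on $H$. Since $D_0u_k=\gamma$,
\[
\A H=\sum_{k=2}^5\big(6|\nabla u_k|^2(u_k)_+^2-4\gamma(u_k)_+^3\big),
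\]
and each summand is bounded above. By \eqref{D},
\[
D_1u_k=\gamma-\delta_1<0,\qquad
D_ju_k=(1-\delta_3)\gamma-\delta_3\le-\tfrac12\delta_3\quad\text{for }j\in\{2,\ldots,6\}\setminus\{k\}.
\]
On the remaining face $S_k$, one has $u_k\le0$, so that $(u_k)_+^4$ has zero gradient there. Hence, $D_jH\le0$ on $S_j$ for every $j$. On $S_6$, $\max_ku_k\ge\bar z$, and therefore $D_6H\le-2\delta_3\bar z^3\le-\delta_3\bar z^3$.
\end{proof}

\end{document}
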